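\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Av}{\mathrm{Av}^\gamma_T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Einstein relation and steady currents for the disordered exclusion process in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We study the driven exclusion process on a torus of dimension $d\ge2$. The bonds parallel to the drive carry iid conductances and iid biases of arbitrary sign, and the transverse rates are constant. We prove the Einstein relation for the stationary current, uniformly in the volume and in the density (see Theorem~\ref{ER}). It follows that weakly driven steady states do not phase separate (see Theorem~\ref{nosep}). Under a strong drive, a small concentration of reversed bonds leaves the current bounded away from zero (see Theorem~\ref{strong}). In dimension one, by contrast, any concentration of reversed bonds destroys the current. The proofs represent the current as a time average along a controlled balanced random walk.

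\section{Introduction}

We study hard-core particles which are driven through a quenched random medium. Let $d\ge2$. An \emph{environment} is a family $\omega=(c(x),f(x))_{x\in\Z^d}$, where $c(x)$ is the \emph{conductance} and $f(x)$ the \emph{bias} of the bond $(x,x+e_1)$. Our standing assumptions on its law $\bP$ are:
\begin{itemize}
\item[(i)] $\kappa^{-1}\le c(x)\le\kappa$ and $|f(x)|\le c(x)$, for a constant $\kappa>1$;
\item[(ii)] the pairs $(c(x),f(x))$ are iid.
\end{itemize}
Restrict $\omega$ to $\T=\{0,\dots,N-1\}^d$, $N\ge3$, with periodic boundary conditions, and let $\lambda\in(0,1]$. In the exclusion process $(\eta_t)$ on $\{0,1\}^\T$, a particle jumps
\begin{align*}
&\text{from $x$ to $x+e_1$ at rate } c(x)+\lambda f(x),\\
&\text{from $x+e_1$ to $x$ at rate } c(x)-\lambda f(x),\\
&\text{from $x$ to $x\pm e_i$ at rate } 1,\qquad i=2,\dots,d,
\end{align*}
provided that the target site is empty. Let $\cS(\lambda,N)$ be the set of stationary measures with a fixed number of particles. We call them \emph{steady states} and write $\rho=\rho(\mu)$ for the density of $\mu\in\cS(\lambda,N)$. They are not known explicitly. With
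\[
Dg(x)=g(x+e_1)-g(x),\qquad a(x)=(D\eta(x))^2,\qquad \av g=N^{-d}\sum_{x\in\T}g(x),
\]
the \emph{current} of $\mu$ is
\[
J(\mu)=\av{\mu(j)},\qquad j(x)=-c(x)D\eta(x)+\lambda f(x)a(x).
\]

For a function $\varphi$ of the environment, let $D_i\varphi$ be its increment under the shift by $e_i$, so that $D_1=D$. The effective conductivity in direction $e_1$ is
\begin{equation}\label{var}
\sigma=\min_V\bE\Big[c\,(1+V_1)^2+\sum_{i\ge2}V_i^2\Big].
\end{equation}
Here $c=c(0)$, and $V$ ranges over the $L^2(\bP)$-closure of the gradients $(D_i\varphi)_{i\le d}$ of bounded local functions. With $V$ the minimizer, put
\[
m=1+V_1,\qquad \beta=\bE[fm].
\]
Our main result is the following.

\begin{thm}[Einstein relation]\label{ER}
Let $d\ge2$. Then, $\bP$-almost surely,
\[
\lim_{\lambda\to0,\ N\to\infty}\ \sup_{\mu\in\cS(\lambda,N)}\Big|\frac{J(\mu)}{\lambda}-2\beta\rho(1-\rho)\Big|=0 .
\]
\end{thm}

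No relation between $\lambda$ and $N$ is imposed. In particular, the infinite volume limit may be taken first. If $f=c$, then $\beta=\sigma$, and the two rates of a bond have ratio $e^{\mathcal E}$ with $\mathcal E\sim2\lambda$. The theorem then reads $J\sim\sigma\rho(1-\rho)\mathcal E$: the conductivity is the product of the equilibrium diffusivity and the compressibility. If $f=cs$ with signs $s$ independent of the conductances, then $\beta=\sigma\bE[s]$.

Theorem~\ref{ER} is false for $d=1$, for a well-known reason. On the ring, $\mu(j(x))=J$ for all $x$. Suppose that $f\le s$ on $n$ consecutive bonds, where $s\ge0$. Summing the inequalities $(J-\lambda s)/c(x)\le-D\mu(\eta(x))$ over these bonds gives $J\le\lambda s+\kappa/n$. Hence
\begin{equation}\label{oned}
\limsup_{N\to\infty}J\le\lambda s\qquad\text{whenever }\bP(f\le s)>0 .
\end{equation}
Taking $s=0$, we see that any positive density of reversed bonds destroys the forward current, even if $\beta>0$.

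The one-dimensional model was analyzed by \citet{TB}, who identified a homogeneous, a phase separated and a vanishing-current regime; see also the reviews \citet{Krug} and \citet{Barma}. The associated plateau of the flux was established by \citet{BB} and \citet{Sly}. In higher dimensions the particles can go around obstacles, and the current is expected to survive. \citet{RB} argued that this happens even on percolation clusters. We are not aware of an earlier proof, for a disordered exclusion process in $d\ge2$ with unknown steady states, of linear response or of a positive current in infinite volume. The hydrodynamic theory concerns $\lambda=0$, see \citet{Fag}, or fields of order $1/N$, see \citet{KOV} for the model without disorder. The multilane processes of \citet{ABBS} are translation invariant along the lanes. For a single particle, the Einstein relation was proved in a weak form by \citet{LR}, and then by \citet{GMP} for reversible diffusions, by \citet{Guo} for balanced walks and by \citet{GGN} for random conductances.

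With many particles there is a further difficulty. The steady state might split into regions of different densities, on scales much larger than $1/\lambda$. The next theorem excludes this at all scales.

\begin{thm}[No phase separation]\label{nosep}
Let $d\ge2$ and $\beta\ne0$. Then, $\bP$-almost surely,
\[
\lim_{\lambda\to0,\ N\to\infty}\ \sup_{\mu\in\cS(\lambda,N)}\ \max_{y\in\T\setminus\{0\}}\ N^{-d}\sum_{x\in\T}\big|\mu\big(\eta(x)\eta(x+y)\big)-\rho^2\big|=0 .
\]
\end{thm}

Our last result does not need a weak drive. It covers totally asymmetric bonds with random orientations, and should be compared with \eqref{oned}.

\begin{thm}[Reversed bonds do not stop the current]\label{strong}
Let $d\ge2$ and $\rho_0\in(0,1/2]$. There are $p_0,J_0>0$, depending only on $d,\kappa,\rho_0$, with the following property. If $\bP(f<1/\kappa)\le p_0$, then almost surely, for all large $N$,
\[
J(\mu)\ge J_0\qquad\text{for all }\mu\in\cS(1,N)\text{ with }\rho_0\le\rho\le1-\rho_0 .
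\]
\end{thm}

The constancy of the transverse rates is essential for our argument. The case of disorder in all directions, and in particular the problem of \citet{RB} on percolation clusters, remains open.

Section~\ref{apriori} states three estimates, which are proved in Section~\ref{proofs}. In Section~\ref{height} we construct a height function and express the current through a controlled random walk. Section~\ref{LLN} bounds time averages along this walk, uniformly in the control. One step there is a comparison with the unperturbed walk by a Girsanov transform, a device used for a single particle in \citet{LR}, \citet{GMP} and \citet{GGN}. Theorems~\ref{ER} and~\ref{nosep} are proved in Section~\ref{weak}, and Theorem~\ref{strong} in Section~\ref{secstrong}.

\section{A-priori estimates}\label{apriori}

Distances are taken in the supremum norm, and $\Lambda_R(x)$ is the ball of radius $R$ around $x$. The constants $C,c_0>0$ depend only on $d$ and $\kappa$, unless a subscript shows more, and may vary between occurrences. Put $D^-g(x)=g(x)-g(x-e_1)$ and $\Delta_1=DD^-$, and let $\Delta_\perp$ be the discrete Laplacian in the directions $e_2,\dots,e_d$. We use two Markov generators on $\T$,
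\[
\cL=D^-cD+\Delta_\perp,\qquad \cA=c\Delta_1+\Delta_\perp,
\]
with semigroups $P_t$ and $Q_t$. The first describes the walk among conductances, and the second a balanced walk. Since the transverse rates are constant,
\begin{equation}\label{inter}
D^-\cA=\cL D^-,\qquad D^-Q_t=P_tD^- .
\end{equation}
The kernel $p_t$ of $P_t$ satisfies Nash's estimates: for some $\alpha=\alpha(d,\kappa)\in(0,1/2]$ and all $t>0$,
\begin{align}
|p_t(x,y)-N^{-d}|&\le C(1+t)^{-d/2},\label{hk}\\
|P_tg(x)-P_tg(y)|&\le C\|g\|_\infty\big(|x-y|/\sqrt t\big)^{\alpha}.\label{holder}
\end{align}
The Gaussian upper bound and the H\"older estimate on $\Z^d$ can be found in \citet{SZ} and \citet{Del}. They pass to the torus by periodization. For $t\ge N^2$, \eqref{hk} follows from the spectral gap, which is at least $c_0N^{-2}$.

\begin{lem}[Occupation variables nearly factorize]\label{fact}
Let $2\le\ell\le N^2$ and $\delta=\ell^{-\alpha/2}+\lambda\ell$. For the process started from any $\eta$ and for any $x\ne y$,
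\[
\big|\EE^\eta[\eta_\ell(x)]-P_\ell\eta(x)\big|+\big|\EE^\eta[\eta_\ell(x)\eta_\ell(y)]-P_\ell\eta(x)P_\ell\eta(y)\big|\le C\delta .
\]
\end{lem}

A local function $\psi$ of the environment is identified with the field of its shifts. Thus $\cA$ and $\cL$ also act on $L^2(\bP)$, whose norm we denote by $\|\cdot\|_2$.

\begin{lem}[Local approximate correctors]\label{corr}
For every bounded local $g$ and every $\varepsilon>0$ there is a bounded local $\psi$ such that the remainder
\[
\hat g:=g-\bE[gm]-\cA\psi
\]
satisfies $\|\hat g\|_2\le\varepsilon$. Moreover, $\bE[cm]=\sigma$ and $\|m\|_2\le\kappa$. If $g=c$, then $\varphi=-D^-\psi$ satisfies $\|1+D\varphi-m\|_2\le\kappa\|\hat c\|_2$.
\end{lem}

\begin{lem}[The balanced walk is spread out]\label{spread}
Let $q_s$ be the law at time $s$ of the walk on $\Z^d$ with generator $\cA$ started at $x$, in any environment satisfying (i). For $L,S\ge1$,
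\[
\int_{S/L}^S\ \sum_{y\in\Lambda_{L\sqrt S}(x)}q_s(y)^2\,\dd s\le C_LS^{1-d/2}.
\]
\end{lem}

\section{The height function}\label{height}

Fix $\omega$, $N$, $\lambda$ and $\mu\in\cS(\lambda,N)$, and write $J=J(\mu)$. Let $(\eta_t)_{t\in\mathbb R}$ be the stationary process, with expectation $\EE$ and filtration $\cF_t$. Then
\[
\dd\eta_t=\big(\cL\eta_t-\lambda D^-(fa_t)\big)\dd t+\dd M_t ,
\]
where $\dd M$ is the compensated jump noise. We split off the stochastic convolution, as \citet{DD} do for stochastic PDEs. Duhamel's formula, started at time $-\infty$, gives
\begin{equation}\label{dec}
\eta_t=\rho+v_t+z_t,
\end{equation}
where
\[
v_t=-\lambda\int_{-\infty}^tP_{t-s}D^-(fa_s)\,\dd s,\qquad z_t=\int_{-\infty}^tP_{t-s}\,\dd M_s .
\]
Both integrals converge because of the spectral gap, and $\EE z_t=0$.

As $t\to\infty$, $Q_t$ converges exponentially fast to a projection $\Pi$ onto the constants. For $t\ge0$ define the \emph{height function}
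\[
h_t=-\lambda\int_{-\infty}^t(Q_{t-s}-\Pi)(fa_s)\,\dd s-\lambda\int_0^t\Pi(fa_s)\,\dd s .
\]
By \eqref{inter},
\begin{equation}\label{heq}
\partial_th_t=\cA h_t-\lambda fa_t,\qquad D^-h_t=v_t .
\end{equation}
Both $\|h_0\|_\infty$ and the oscillation of $h_t$ over $\T$ are bounded by a constant $C_{N,\omega}$. From \eqref{dec} and \eqref{heq} we obtain
\begin{equation}\label{growth}
\frac{\dd}{\dd t}\EE\av{h_t}=\EE\av{cDv_t-\lambda fa_t}=-J .
\end{equation}

A \emph{control} is a field $\gamma_t(x)$ which depends measurably on $t$ and on the whole trajectory $(\eta_u)_{u\in\mathbb R}$, and satisfies $\|\gamma\|_\infty\le1/(2\kappa)$. Given the trajectory and $T>0$, the \emph{controlled walk} $(X_s)_{s\le T}$ starts at $0$ and has generator $\cA-\gamma_{T-s}D^-$ at time $s$. This is the balanced walk, except that the rate of a jump by $-e_1$ is $c+\gamma_{T-s}$. Denote its law by $P^\gamma$ and its expectation by $E^\gamma$. For a random field $G$ put
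\[
\Av[G]=\frac1T\,\EE E^\gamma\int_0^TG_{T-s}(X_s)\,\dd s .
\]

\begin{prop}\label{rep}
For every control $\gamma$ and every $u\ge0$,
\[
J=\lim_{T\to\infty}\Av\big[\lambda Q_u(fa)-\gamma P_uv\big].
\]
\end{prop}

\begin{proof}
Let $G$ be the field in brackets and $H_t=Q_uh_t$. By \eqref{inter} and \eqref{heq}, $D^-H_t=P_uv_t$ and
\[
\partial_tH_t=(\cA-\gamma_tD^-)H_t-G_t .
\]
For a fixed trajectory this is a linear equation, and Dynkin's formula gives
\[
H_T(0)=E^\gamma[H_0(X_T)]-E^\gamma\int_0^TG_{T-s}(X_s)\,\dd s .
\]
Now $|H_T(0)-\av{h_T}|\le C_{N,\omega}$. Take expectations, divide by $T$ and use \eqref{growth}.
\end{proof}

\section{A uniform LLN for the controlled walk}\label{LLN}

The control will depend on the particles, so the walk may seek out atypical fluctuations of the noise and atypical parts of the environment. We show that it gains little from either.

\subsection{Fluctuations of the particles}

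The first lemma is a counting bound of the kind used for greedy lattice paths.

\begin{lem}\label{skel}
Let $A\ge2$, $K\ge1$ and $\theta>0$. Let $Y_t(x)\ge0$ be $\cF_t$-measurable, with $\EE[e^{\theta Y_t(x)}\mid\cF_{t-A}]\le K$ for all $t$ and $x$. Then for every control and every $T>0$,
\[
\Av[Y]\le C\theta^{-1}\log(KA).
\]
\end{lem}

\begin{proof}
For $u\in[0,A)$, let $s_i=u+iA$, $0\le i<n$, be the times of this form in $[0,T]$. Let $\nu(y)=c_0(1+|y|)^{-d-1}$, with $c_0$ so small that $\sum_y\nu(y)\le1$. With $x_{-1}=0$, put
\[
Z=\sum_{x_0,\dots,x_{n-1}\in\T}\ \prod_{i<n}\nu(x_i-x_{i-1})\,e^{\theta Y_{T-s_i}(x_i)} .
\]
Successive conditioning gives $\EE Z\le K^n$. Keeping only the term with $x_i=X_{s_i}$, and writing $s_{-1}=0$, we get
\[
\theta\sum_{i<n}Y_{T-s_i}(X_{s_i})\le\log Z-\sum_{i<n}\log\nu(X_{s_i}-X_{s_{i-1}}).
\]
The jump rates are bounded, so $E^\gamma|X_{s_i}-X_{s_{i-1}}|\le CA$. By Jensen's inequality, the right side has expectation at most $Cn\log(KA)$. Integrate over $u$, noting that $\int_0^An\,\dd u=T$.
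\end{proof}

For $\ell\ge2$ define the local density $r_t=P_\ell\eta_t\in[0,1]$ and the smoothed noise $\zeta_t=P_\ell z_t$. By \eqref{dec},
\begin{equation}\label{rdec}
r_t-\rho=P_\ell v_t+\zeta_t .
\end{equation}

\begin{lem}[The smoothed noise is small]\label{noise}
For every $\lambda\le1$, every control and every $T>0$,
\[
\Av\big[|\zeta|\big]+\Av\big[|\zeta_{\cdot-\ell}|\big]\le C\ell^{-1/4}.
\]
\end{lem}

\begin{proof}
We have $\zeta_t=\int_{-\infty}^tP_{\ell+t-s}\,\dd M_s=\sum_{k\ge0}\zeta^k_t$, where $\zeta^k_t$ is the part of the integral with $\ell+t-s\in[A_k,2A_k)$ and $A_k=2^k\ell$. Both $\zeta^k_t(x)$ and $\zeta^k_{t-\ell}(x)$ are increments of martingales over subintervals of $[t-2A_k,t]$. By \eqref{hk}, their jumps are at most $CA_k^{-d/2}$.

Let $c_b$ be the conductance of the bond $b$, equal to $1$ for transverse bonds. Particles cross $b$ at rate at most $2c_b$. So the predictable quadratic variation is at most
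\[
\int_{A_k}^{2A_k}2\sum_{b=\{y,y'\}}c_b\big(p_u(x,y)-p_u(x,y')\big)^2\dd u\le\sum_y\big(p_{A_k}(x,y)-N^{-d}\big)^2 .
\]
The right side equals $p_{2A_k}(x,x)-N^{-d}\le CA_k^{-d/2}$. We use the exponential supermartingale and the inequality $e^u\le1+u+u^2$ for $|u|\le1$. They show that $Y=|\zeta^k|$ and $Y=|\zeta^k_{\cdot-\ell}|$ satisfy the hypothesis of Lemma~\ref{skel} with $A=2A_k$, $\theta=c_0A_k^{d/4}$ and $K=C$. Finally, $\sum_kA_k^{-d/4}\log A_k\le C\ell^{-1/4}$.
\end{proof}

\begin{lem}[Fast fluctuations average out]\label{girs}
Let $\xi_t=a_t-\EE[a_t\mid\cF_{t-\ell}]$. For every control with $\|\gamma\|_\infty\le2\kappa\lambda$ and every $T\ge\ell$,
\[
\big|\Av[f\xi]\big|\le C\lambda\sqrt\ell .
\]
\end{lem}

\begin{proof}
Put $I=\int_0^T(f\xi_{T-s})(X_s)\,\dd s$. By Girsanov's formula, the relative entropy of $P^\gamma$ with respect to $P^0$ is
\[
E^\gamma\int_0^T\big[(c+\gamma_{T-s})\log(1+\gamma_{T-s}/c)-\gamma_{T-s}\big](X_s)\,\dd s\le C\lambda^2T .
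\]
The law $P^0$ does not depend on the particles. The entropy inequality, Jensen's inequality and Fubini's theorem therefore give, for $\theta\in\mathbb R$,
\[
\theta\,\EE E^\gamma[I]\le C\lambda^2T+\log E^0\,\EE[e^{\theta I}].
\]
For a fixed path $X$ write $I=\int_0^\ell I_u\,\dd u$, where $I_u$ is the sum of the integrand over $s\in(u+\ell\Z)\cap[0,T]$. Read in the order of increasing $T-s$, this is a sum of at most $2T/\ell$ martingale differences bounded by $\kappa$. By convexity and Hoeffding's lemma,
\[
\EE[e^{\theta I}]\le\frac1\ell\int_0^\ell\EE[e^{\theta\ell I_u}]\,\dd u\le e^{\theta^2\kappa^2\ell T}.
\]
Take $\theta=\pm\lambda/\sqrt\ell$.
\end{proof}

\subsection{Rare parts of the environment}

The next proposition is the step which fails for $d=1$. Its proof is a multiscale argument for sparse sets, in the style of \citet{Gacs}. It uses that the second coordinate of $X$ is a simple random walk, whatever the control.

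We need the following observation. If the trajectory is fixed, the walk is a time-inhomogeneous Markov chain, which we continue after time $T$ with $\gamma=0$. For a function $g$ on $\T$ and $W>0$,
\begin{equation}\label{window}
\Big|\int_0^Tg(X_s)\,\dd s-\frac1W\int_0^T\!\int_s^{s+W}g(X_u)\,\dd u\,\dd s\Big|\le2W\|g\|_\infty .
\end{equation}
By the Markov property, the inner integral can be estimated by bounds which hold for all deterministic controls. We write $E_x^\gamma$ for a walk with such a control, started at $x$.

\begin{prop}\label{rare}
Let $2\le S\le N$. Let $\cB\subset\T$ be a random set such that, for each $x$, the event $\{x\in\cB\}$ is determined by the environment in $\Lambda_{S^2}(x)$ and has probability at most $S^{-48d}$. Then, with $\bP$-probability at least $1-N^{-2}$, for all $\lambda$, $\mu$ and $\gamma$,
\[
\limsup_{T\to\infty}\Av[\one_\cB]\le C/S .
\]
\end{prop}

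\begin{proof}
Let $S_0=S$, $S_{k+1}=S_k^6$ and $\cB_0=\cB$. Let $\cB_{k+1}$ be the set of $x$ such that $\cB_k\cap\Lambda_{S_{k+1}^2}(x)$ cannot be covered by eight balls of radius $5S_k^2$.

By induction, $\{x\in\cB_k\}$ is determined by the environment in $\Lambda_{2S_k^2}(x)$. If $x\in\cB_{k+1}$, then $\Lambda_{S_{k+1}^2}(x)$ contains nine points of $\cB_k$ at mutual distances larger than $5S_k^2$. For nine given such points, the corresponding events are independent. Thus the bound $\bP(x\in\cB_k)\le S_k^{-48d}$ propagates, since
\[
\big(3^dS_k^{12d}S_k^{-48d}\big)^9\le S_k^{-288d}=S_{k+1}^{-48d}.
\]
Let $n$ be maximal with $S_n\le N$. Then $S_n>N^{1/6}$, so $\cB_n$ is empty with probability at least $1-N^{-7d}$. We work on this event.

Let $k<n$, $x\notin\cB_{k+1}$ and $s\le S_{k+1}$, and start the walk at $x$. It lies outside $\Lambda_{S_{k+1}^2}(x)$ at time $s$ with probability at most $C/S_{k+1}$. Its second coordinate is a simple random walk on $\Z/N\Z$, so it lies in a given ball of radius $5S_k^2$ with probability at most $CS_k^2/\sqrt s$. Hence
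\[
\frac1{S_{k+1}}E_x^\gamma\int_0^{S_{k+1}}\one_{\cB_k}(X_s)\,\dd s\le\frac C{S_{k+1}}+\frac{CS_k^2}{\sqrt{S_{k+1}}}\le\frac C{S_k}.
\]
By \eqref{window} with $W=S_{k+1}$,
\[
\Av[\one_{\cB_k}]\le\Av[\one_{\cB_{k+1}}]+C/S_k+2N/T .
\]
Summing over $k<n$ completes the proof.
\end{proof}

\begin{prop}\label{static}
For every $\varepsilon>0$ there is $\gamma_0>0$ such that almost surely, for all large $N$, all $\lambda,\mu$ and all controls with $\|\gamma\|_\infty\le\gamma_0$,
\[
\limsup_{T\to\infty}\big|\Av[f]-\beta\big|\le\varepsilon .
\]
\end{prop}

\begin{proof}
Let $L\ge1$ and $\varepsilon'>0$. By Lemma~\ref{corr}, $f-\beta=\cA\psi+\hat f$ with $\psi$ bounded and local and $\|\hat f\|_2\le\varepsilon'$. Let $\cB$ be the set of $x$ for which the average of $\hat f^2$ over $\Lambda_{L\sqrt S}(x)$ exceeds $2\varepsilon'^2$. The field $\hat f^2$ is bounded and finitely dependent. By Hoeffding's inequality, $\cB$ satisfies the hypothesis of Proposition~\ref{rare} when $S$ is large and $N\ge S^3$.

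Start the uncontrolled walk at $x\notin\cB$, and let $\tau$ be its exit time from $\Lambda_{L\sqrt S}(x)$. Its lift to $\Z^d$ is a martingale, so $P^0_x(\tau\le S)\le C/L^2$. Since $|f-\beta|\le C$, replacing the time interval $[0,S]$ by $[(S/L)\wedge\tau,\,S\wedge\tau]$ changes $E^0_x\int(f-\beta)(X_s)\,\dd s$ by at most $CS/L$. On the latter interval, $\cA\psi$ contributes at most $2\|\psi\|_\infty$, by optional stopping. By the Cauchy--Schwarz inequality and Lemma~\ref{spread}, applied to the periodic extension of the environment, $\hat f$ contributes at most
\[
\big(C_LS^{1-d/2}\big)^{1/2}\big(C_LS^{1+d/2}\varepsilon'^2\big)^{1/2}\le C_L\varepsilon'S .
\]
A controlled walk can be coupled to agree with the uncontrolled one up to time $S$, except with probability $\gamma_0S$. Thus, for $x\notin\cB$,
\[
\frac1S\Big|E_x^\gamma\int_0^S(f-\beta)(X_s)\,\dd s\Big|\le\frac CL+C_L\varepsilon'+\frac{2\|\psi\|_\infty}S+C\gamma_0S .
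\]
By \eqref{window} and Proposition~\ref{rare}, with probability at least $1-N^{-2}$, the quantity $\limsup_T|\Av[f]-\beta|$ is at most the right side plus $C/S$. Choose $L$, $\varepsilon'$, $S$ and $\gamma_0$, in this order, and apply the Borel--Cantelli lemma.
\end{proof}

\section{Proofs of the Einstein relation and of Theorem~\ref{nosep}}\label{weak}

In this section $\lambda\le1/(4\kappa^2)$, $2\le\ell\le N^2$, $\delta=\ell^{-\alpha/2}+\lambda\ell$ and $F(u)=2u(1-u)$. We have $a(x)=\eta(x)+\eta(x+e_1)-2\eta(x)\eta(x+e_1)$. Lemma~\ref{fact} and \eqref{holder} therefore give
\begin{equation}\label{oneblock}
\EE[a_t\mid\cF_{t-\ell}]=F(r_{t-\ell})+O(\delta).
\end{equation}

\subsection{Proof of Theorem~\ref{ER}}

Let $b_t=2(1-\rho-r_{t-\ell})$. Then $|b_t|\le2$ and
\[
F(r_{t-\ell})=F(\rho)+b_t\,(r_{t-\ell}-\rho).
\]
From the definition of $v$ we see that $|v_t-P_\ell v_{t-\ell}|\le2\kappa\lambda\ell$. Together with \eqref{rdec} and \eqref{oneblock}, this yields
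\[
a_t=F(\rho)+b_tv_t+\xi_t+b_t\zeta_{t-\ell}+O(\delta).
\]
The term $b_tv_t$ carries the large-scale fluctuations of the density, for which we have no bound. We remove it by choosing the control $\gamma=\lambda fb$. Proposition~\ref{rep} with $u=0$ gives
\[
\frac J\lambda=\lim_{T\to\infty}\Big(F(\rho)\Av[f]+\Av[f\xi]+\Av[fb\,\zeta_{\cdot-\ell}]+O(\delta)\Big).
\]
Let $\varepsilon>0$ and $2\kappa\lambda\le\gamma_0$. By Proposition~\ref{static} and Lemmas~\ref{noise} and~\ref{girs}, almost surely for all large $N$,
\[
\sup_\mu\Big|\frac{J(\mu)}\lambda-\beta F(\rho)\Big|\le\varepsilon+C\big(\ell^{-\alpha/2}+\lambda\ell\big).
\]
Let $\lambda\to0$ and $N\to\infty$, then $\ell\to\infty$ and $\varepsilon\to0$.\qed

\subsection{Proof of Theorem~\ref{nosep}}

We compute the current in a second way and compare. Let $\bar\eta(x)=\mu(\eta(x))$ and $\bar a(x)=\mu(a(x))$. Stationarity gives $\cL\bar\eta=\lambda D^-(f\bar a)$. Testing this equation against $\bar\eta$, we get $\av{(D\bar\eta)^2}^{1/2}\le\kappa^2\lambda$.

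Take $\varphi$ from Lemma~\ref{corr} with $g=c$ and $\|\hat c\|_2\le\varepsilon$. By \eqref{inter}, $\cL\varphi=-D^-(c-\hat c)$. The symmetry of $\cL$ now gives
\[
\av{(c-\hat c)D\bar\eta}=\av{\bar\eta\,\cL\varphi}=\av{\varphi\,\cL\bar\eta}=-\lambda\av{f\bar a\,D\varphi}.
\]
With $w=f(1+D\varphi)$, it follows that $J=\lambda\av{w\bar a}-\av{\hat cD\bar\eta}$. Hence
\begin{equation}\label{second}
\big|J/\lambda-\av{w\bar a}\big|\le\kappa^2\av{\hat c^2}^{1/2},\qquad|\bE w-\beta|\le\kappa^2\varepsilon .
\end{equation}

Let $r=P_\ell\eta$ and $g(x)=\mu(F(r(x)))$. By \eqref{oneblock}, $\bar a=g+O(\delta)$. Let $w_R(x)$ be the average of $w-\bE w$ over $\Lambda_R(x)$. By \eqref{holder},
\[
|\av{(w-\bE w)g}|\le\av{|w_R|}+C_w(R/\sqrt\ell)^\alpha .
\]
The spatial average of a bounded local function has variance $O(N^{-d})$, so it converges almost surely to its mean. Also $\bE|w_R|\le C_wR^{-d/2}$. From \eqref{second} we conclude that, almost surely,
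\[
\limsup_{\lambda\to0,\,N\to\infty}\ \sup_\mu\Big|\frac J\lambda-\beta\av g\Big|\le C\varepsilon+C_w\Big(R^{-d/2}+(R/\sqrt\ell)^\alpha\Big).
\]
Since $\av r=\rho$, we have $\av g=F(\rho)-2\av{\mu((r-\rho)^2)}$. Let $\ell\to\infty$, $R\to\infty$ and $\varepsilon\to0$, in this order. Theorem~\ref{ER} and $\beta\ne0$ imply
\[
\lim_{\ell\to\infty}\ \limsup_{\lambda\to0,\,N\to\infty}\ \sup_\mu\av{\mu((r-\rho)^2)}=0 .
\]
Finally, for $y\ne0$, stationarity and Lemma~\ref{fact} bound the average in the statement of the theorem by $C\delta+2\av{\mu((r-\rho)^2)}^{1/2}$.\qed

\section{Proof of Theorem~\ref{strong}}\label{secstrong}

Now $\lambda=1$ and $\rho\in[\rho_0,1-\rho_0]$. We will choose $\ell$, $R$, $\varepsilon$, $S$ and $p_0$ in this order, and $N$ is large compared with $R$ and $S$. By Lemma~\ref{noise}, we can fix $\ell$ such that $\Av[|\zeta|]\le\rho_0/8$ for all controls.

\begin{enumerate}
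\item Let $B_t(x)$ be the event that $a_t=0$ on $\Lambda_R(x)$, but $\eta_t$ is not constant there. We claim that
\begin{equation}\label{stripes}
\EE[\one_{B_t(x)}\mid\cF_{t-1}]\le Ce^{-c_0R}.
\end{equation}
On $B_t(x)$, the ball contains two adjacent segments of $2R+1$ sites, parallel to $e_1$, of which the first is full and the second is empty. There are at most $CR^{d-1}$ such ordered pairs. Fix one, and select every second transverse bond joining the two segments.

Construct the process from independent Poisson clocks, with an exchange clock of rate one on each transverse bond. For a selected bond, consider the following event in the time interval $[t-1,t]$. No other bond touching it rings, and its own clock rings once if its state at time $t-1$ is (full, empty), and not at all otherwise. Given $\cF_{t-1}$, these events are independent and have probability at least $c_0$. Each of them prevents the state (full, empty) at time $t$. This proves \eqref{stripes}.

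By Lemma~\ref{skel} with $A=2$ and $\theta=c_0R$, we get $\Av[\one_B]\le C/R$. We fix $R$ so large that this is at most $\rho_0/8$, and that $P_\ell\one_{\Lambda_R(x)^c}(x)\le C\ell/R\le\rho_0/2$.

\item Let $b_t(x)=1$ if $\Lambda_R(x)$ is full at time $t$, let $b_t(x)=-1$ if it is empty, and let $b_t(x)=0$ otherwise. By the choice of $R$,
\[
b_t(r_t-\rho)\ge\tfrac{\rho_0}2\,\one_{\{b_t\ne0\}} .
\]
By ellipticity there is $\varepsilon\in(0,1/(2\kappa)]$, depending only on $d,\kappa,\ell,R$, such that the kernel of $Q_\ell$ is at least $\kappa\varepsilon$ at all pairs of sites within distance $R$. If $b_t(x)=0$ and $B_t(x)$ fails, then $a_t$ takes the value $1$ in $\Lambda_R(x)$. Hence
\[
\kappa^{-1}Q_\ell a_t\ge\varepsilon\big(\one_{\{b_t=0\}}-\one_{B_t}\big).
\]
Let $\mathcal D=\{x:f(x)<1/\kappa\}$, so that $fa\ge\kappa^{-1}a-2\kappa\one_{\mathcal D}$. Choose the control $\gamma=-\varepsilon b$. By \eqref{rdec} and the two preceding displays,
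\[
Q_\ell(fa)-\gamma P_\ell v\ge\varepsilon\big(\tfrac{\rho_0}2-\one_B-|\zeta|\big)-2\kappa Q_\ell\one_{\mathcal D}.
\]
Proposition~\ref{rep} with $u=\ell$ gives
\[
J\ge\frac{\varepsilon\rho_0}4-2\kappa\limsup_{T\to\infty}\Av[Q_\ell\one_{\mathcal D}].
\]

\item Let $\cB$ be the set of sites within distance $S^2$ of $\mathcal D$, and put $p_0=3^{-d}S^{-50d}$. Then Proposition~\ref{rare} applies to $\cB$. Outside $\cB$ we have $Q_\ell\one_{\mathcal D}\le C\ell/S^2$. By the Borel--Cantelli lemma, almost surely for all large $N$, the $\limsup$ above is at most $C/S+C\ell/S^2$. For $S$ large this gives $J\ge\varepsilon\rho_0/8=:J_0$.\qed
\end{enumerate}

\section{Proof of the a-priori estimates}\label{proofs}

\subsection{Proof of Lemma~\ref{fact}}

Let $\Omega_\lambda$ be the generator of the exclusion process. On a monomial of degree one or two, $\Omega_\lambda-\Omega_0$ is bounded by $4\kappa\lambda$. The semigroup of $\Omega_0$ maps such a monomial to a convex combination of monomials of the same degree. By Duhamel's formula, it suffices to treat $\lambda=0$, at the price of an error $C\lambda\ell$.

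For $\lambda=0$ we have $\EE^\eta\eta_t=P_t\eta$. Let $K_t(x,y)$ be the covariance of $\eta_t(x)$ and $\eta_t(y)$, for $x\ne y$. Let $\cL_2$ be the generator of two symmetric exclusion particles and $\pi_s$ its transition kernel. Differentiating in $t$,
\[
\partial_tK_t=\cL_2K_t-c_{\{x,y\}}\one_{\{x\sim y\}}\big(P_t\eta(x)-P_t\eta(y)\big)^2,\qquad K_0=0 .
\]
In particular $K_t\le0$, which is the correlation inequality in \citet[Chapter VIII]{Lig}. Applied to the initial configuration $\one_{\{x,y\}}$, it gives
\[
\pi_s(\{x,y\},\{u,u'\})\le P_s\one_{\{x,y\}}(u)\,P_s\one_{\{x,y\}}(u').
\]
By \eqref{hk}, the two particles are therefore adjacent at time $s\le N^2$ with probability at most $C(1+s)^{-d/2}$. Using \eqref{holder} and $d\ge2$, we obtain
\[
|K_\ell(x,y)|\le C\int_0^\ell(1+t)^{-\alpha}(1+\ell-t)^{-1}\,\dd t\le C\ell^{-\alpha/2}.
\]
\qed

\subsection{Proof of Lemma~\ref{corr}}

The Euler--Lagrange equation of \eqref{var} is
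\begin{equation}\label{EL}
\bE[cmW_1]+\sum_{i\ge2}\bE[V_iW_i]=0
\end{equation}
for all $W$ in the closure of the gradients. Taking $W=V$ gives $\bE[cm]=\sigma$. Also $\bE[cm^2]\le\sigma\le\kappa$, so $\|m\|_2\le\kappa$. The identity
\[
\bE[V_1\Delta_\perp\psi]=\sum_{i\ge2}\bE[V_iD_iD^-\psi]
\]
holds when $V$ is a gradient, by summation by parts, and hence for the minimizer. So \eqref{EL}, with $W$ the gradient of $D^-\psi$, says that $\bE[m\cA\psi]=0$.

Next we show that the constants and the functions $\cA\psi$ span a dense subspace of $L^2(\bP)$. Let $n$ be orthogonal to all of them. As $\cA$ is bounded, $\bE[n\cA\psi]=0$ for all $\psi\in L^2(\bP)$. Take $\psi=(s-\Delta_1)^{-1}n$ with $s>0$. The operators $(s-\Delta_1)^{-1}$ and $-\Delta_\perp$ are nonnegative and commute, so $\bE[n\Delta_\perp\psi]\le0$. Therefore $\bE[cn\Delta_1\psi]\ge0$. The shift by $e_1$ is ergodic and $\bE n=0$, so $\Delta_1\psi\to-n$ as $s\to0$. Thus $\bE[cn^2]\le0$ and $n=0$.

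Consequently $g=\lim_k(\beta_k+\cA\psi_k)$ in $L^2(\bP)$, with constants $\beta_k$ and bounded local $\psi_k$. Multiplying by $m$ and using $\bE m=1$, we find $\beta_k\to\bE[gm]$. This proves the first claim.

For $g=c$, \eqref{inter} gives $\cL\varphi=-D^-(c-\hat c)$, that is,
\[
\bE[c(1+D\varphi)W_1]+\sum_{i\ge2}\bE[D_i\varphi\,W_i]=\bE[\hat c\,W_1].
\]
Subtract \eqref{EL} and take $W_i=D_i\varphi-V_i$. Then $\kappa^{-1}\|W_1\|_2^2\le\|\hat c\|_2\|W_1\|_2$, which is the last claim.\qed

\subsection{Proof of Lemma~\ref{spread}}

Let $x=0$, $R=L\sqrt S$ and $t=S/L$. Put $U_s(y)=\sum_{k\ge0}q_s(y-ke_1)$. The forward equation $\partial_sq=\Delta_1(cq)+\Delta_\perp q$ gives
\[
D^-U=q,\qquad\partial_sU=D(cq)+\Delta_\perp U .
\]
The last $d-1$ coordinates of the walk form a simple random walk, and its kernel bounds $U_s$. Hence, for $s\ge t$ and each fixed $y_1$, both $\sup U_s$ and $\sum_{y_2,\dots,y_d}U_s^2$ are at most $Ct^{-(d-1)/2}$.

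Let $\chi(y)=1\wedge(2-|y_1|/R)^+$. Summing by parts, and dropping the nonpositive transverse term, we get
\begin{align*}
\frac12\frac{\dd}{\dd s}\sum_y\chi U_s^2&\le-\sum_yc\chi q_s^2-\sum_yc\,q_s\,U_s(\cdot-e_1)\,D^-\chi\\
&\le-\kappa^{-1}\sum_y\chi q_s^2+CR^{-1}t^{-(d-1)/2}.
\end{align*}
Since $\sum_y\chi U_t^2\le CRt^{-(d-1)/2}$, integration over $[t,S]$ yields
\[
\int_t^S\sum_y\chi q_s^2\,\dd s\le C(R+S/R)\,t^{-(d-1)/2}\le C_LS^{1-d/2}.
\]
\qed

\end{document}
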